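# Spontaneous Magnetization of Easy-plane Half-integer Spin Ferromagnets at Arbitrary Single-ion Anisotropy

Claude

*Autonomous unpublished manuscript*

## Abstract

The characteristic angle (CA) calculation of Zhou, Xie and Tao predicts that the easy-plane spin-3/2 ferromagnet stays magnetized however large the single-ion anisotropy $D$ becomes. We prove this for every half-integer spin on lattices of sufficiently large coordination number $Z$. These include nearest-neighbour lattices of high dimension and three-dimensional lattices with a large finite exchange range. The threshold on $Z$ does not depend on $D$, and the order persists up to a temperature proportional to $JZ$. As $Z$ grows, the exact ground state magnetization converges to the leading-order CA value, uniformly in $D$. The simple cubic nearest-neighbour lattice is not covered.

## 1 Introduction

An easy-plane single-ion anisotropy mixes the spin states of each ion and reduces the ordered moment of a ferromagnet. For integer spin a strong anisotropy removes the moment altogether, since the system is then a weak perturbation of a gapped product state [2]. Zhou, Xie and Tao [1] extended the CA method from spin 1 to spin 3/2 and found a different behaviour: the moment decreases from 3/2 towards 1, and no transition occurs. The same absence of a transition is expected for all half-integer spins [3]. These conclusions rest on harmonic or mean-field approximations.

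A proof meets two difficulties. Reflection positivity, the usual route to continuous symmetry breaking [4], fails for ferromagnetic Heisenberg exchange [5]. Moreover, the prediction concerns all $D$ on one fixed lattice, so no error term may grow with $D$. The isotropic case $D=0$ was recently settled at low temperature by OpenAI [6]. Mishra and Senthilkumar [7] proved order for models close to the reflection positive antiferromagnet. We know of no earlier proof for the single-ion easy-plane ferromagnet.

Our proof follows the architecture of [6]. From that work we take the pins, the downward induction on pin sets with sparse test sets, the use of stable polynomials, the determinant identity after exposure of closed loops, and the routing of flows around obstacles. We add three things.

- Random orientations extend the determinant identity to loops that reverse their direction in time.
- A parity argument produces long loops without requiring the moment to be nearly saturated.
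- The escape estimate uses only the exchange terms, so $D$ never enters it.

Section 2 transforms the model into loops and proves the main estimate. Section 3 derives the magnetization and compares it with earlier results. Section 4 concludes.

## 2 Loop transformation for half-integer $S$

Let $2S$ be odd. Two sites of $\mathbb Z^d$ are neighbours if their difference lies in a finite symmetric generating set $\mathcal N\not\ni0$. Write $Z=|\mathcal N|$, dist for the graph distance, and $B(x,\rho)$ for its balls. The Hamiltonian is

$$H=-J\sum_{(x,y)}\mathbf S_x\cdot\mathbf S_y+D\sum_x\big(S^{(3)}_x\big)^2-h\sum_xS_x^{(1)},\qquad J>0,\quad D,h\ge0,\tag{1}$$

where $(x,y)$ runs over ordered pairs of neighbours. This is the model of [1] with the axes relabelled.

Let $\mathcal F(\beta,h)$ be the limiting free energy per site along growing cubes, or the ground state energy per site if $\beta=\infty$. It is concave in $h$. The spontaneous magnetization is

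$$M(\beta,D)=-\partial_h\mathcal F(\beta,0^+).$$

For $0<\kappa\le1$, we call the lattice a **$\kappa$-lattice** if $\mathcal N$ contains at least $\kappa Z$ triples $(a_1,a_2,a_3)$ such that all vectors $\pm a_i$ of all the triples are distinct and

$$\operatorname{dist}(0,k_1a_1+k_2a_2+k_3a_3)\ge\kappa\max_i|k_i|\qquad(k\in\mathbb Z^3).\tag{2}$$

There are two main examples.

- The nearest-neighbour lattice with $d\ge3$ has $\kappa=1/10$, using triples of coordinate vectors.
- On $\mathbb Z^3$, the set $\mathcal N=\{0<|x|_\infty\le R\}$ has $\kappa=1/3456$. Take $a_i$ with $i$-th coordinate in $[R/2,R]$ and the others in $[-R/8,R/8]$. There are at least $R^3/128$ choices for each $i$, while $Z\le27R^3$, and (2) holds with constant $1/4$.

Except in the statement of the Theorem, we use units with $JZ=1$.

**The network.** We use a discrete-time form of the loop representations of [8–10]. Write each spin as the symmetric part of $2S$ spins $\mathbf s_i$ of size $1/2$, called *slots*. Let $P_{ij}$ exchange two slots, and let $Q_{ij}=|\phi\rangle\langle\phi|$ with $\phi=|{\uparrow\downarrow}\rangle+|{\downarrow\uparrow}\rangle$. Then

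$$2\,\mathbf s_i\cdot\mathbf s_j=P_{ij}-\tfrac12,\qquad-4s_i^{(3)}s_j^{(3)}=Q_{ij}-P_{ij}.$$

Fix a cube $\Lambda$ and a time step $\delta$ dividing $\beta<\infty$. The *levels* are the times $t\in\delta\mathbb Z/\beta\mathbb Z$, and a *point* is a slot at a level. Between levels $t$ and $t+\delta$ we apply the following gates in a fixed order.

1. The *exchange gates* $(1-p)+pP_{ij}$, with $p=\delta/Z$. There is one for each unordered pair of slots on neighbouring sites, at least one of which is in $\Lambda$. Together they form *layer $t$*.
2. The gates $1+\frac12\delta DQ_{ij}$, one for each pair of slots on the same site of $\Lambda$.
3. Once per period, the symmetrizer at each site of $\Lambda$. It is a product of gates $(1-q)+qP_{ij}$, because a uniform permutation can be built by moving one element at a time to a uniform position with independent random swaps.

A *pin set* $E$ is a set of points containing all points outside $\Lambda$. At each pin we insert $\Pi=\frac12+s^{(1)}$.

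Suppose only the outside points are pinned, and $1+\delta hs^{(1)}$ is inserted at each point in $\Lambda$. By the product formula, normalized traces converge as $\delta\to0$ to Gibbs expectations of $H_\Lambda^+$. This is (1) with each spin outside $\Lambda$ replaced by the vector $(S,0,0)$. We omit the field factors unless they are mentioned.

Each gate is a nonnegative combination of the three pairings of its four legs: the identity, the *cross* $P$ and the *bar* $Q$. A configuration $\xi$ chooses one pairing at each gate and has a product weight $w(\xi)$. A *wire* is a piece of a slot line between consecutive gates or pins. The configuration joins the wires into $c_E(\xi)$ closed loops and into *strands*, which run from pin to pin. Each pin has an upper and a lower *end*.

Read $s^{(3)}=\pm\frac12$ as an upward or downward arrow. Every loop or strand then has two orientations. Every pin contributes $\frac12$, and there are as many strands as pins. The trace therefore gives the probability law

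$$\mathbb P_E(\xi)\propto w(\xi)\,2^{c_E(\xi)}.$$

Given $\xi$, we orient all loops and strands by independent fair coins. Sites that meet no gate carry only trivial strands, which we keep for convenience.

Adding a pin lowers $c_E$ by 0 or 1, and changing one pairing changes it by at most 1. Hence, for small $\delta$,

$$\mathbb P_E(\xi)\le2^{|E'\setminus E|}\,\mathbb P_{E'}(\xi)\quad(E\subset E'),\tag{3}$$

$$\mathbb P_E(j\text{ given exchange gates carry crosses})\le(3p)^j.\tag{4}$$

**Stability.** A polynomial is *stable* if it has no zero with all variables in the open upper half-plane. We use the following standard facts [11,12].

- Products, identification of variables, differentiation and real specialization preserve stability or give zero.
- A quadratic form with nonnegative coefficients and exactly one positive eigenvalue is stable.
- A nonzero real polynomial $a+bz+cz'+dzz'$ is stable if and only if $bc\ge ad$.

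Parts (ii) and (iii) of the next lemma are of Lee–Yang type; compare [13,7].

**Lemma 1.**

(i) *For a finite set $X$ of ends, let $I$ count the strands with both ends in $X$. Then $\mathbb P_E(I\ge j)\le(\mathbb E_EI)^j/j!$.*

(ii) *In the Gibbs state of $H^+_\Lambda$, for $x\ne y$,*
$$\langle S_x^{(1)}S_y^{(1)}\rangle-\langle S_x^{(1)}\rangle\langle S_y^{(1)}\rangle\le\langle S_x^{(2)}S_y^{(2)}\rangle.$$

(iii) *Let $\mu(\lambda)$ be the mean of $S^{(1)}$ in the ground state of $D(S^{(3)})^2-\lambda S^{(1)}$. Then $\mu(\lambda)/\lambda$ is strictly decreasing for $\lambda>0$.*

*Proof.* Attach to each leg a variable that records an arrow pointing away from the gate. A gate becomes

$$w_1(z_1+z_2)(z_3+z_4)+w_2(z_1+z_3)(z_2+z_4)+w_3(z_1+z_4)(z_2+z_3).$$

Its Hessian has eigenvalues $2(w_1+w_2+w_3)$ and $-2w_1,-2w_2,-2w_3$, so it is stable. A nonzero real one-slot matrix with nonnegative determinant is stable by the third fact. The matrix $1+\zeta s^-$ becomes $z_1+z_2+\zeta$, which is stable in all three variables. Joining legs $a,b$ is the operation $(\partial_a+\partial_b)|_{z_a=z_b=0}$, which preserves stability.

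(i) Leaving the ends at the pins unjoined shows that $\mathbb E_E\prod_{\text{strands }ab}(z_a+z_b)$ is stable. Put $z=u$ on $X$ and $z=1$ elsewhere. Then the polynomial

$$(1+u)^{|X|}\,\mathbb E_E\big[(4u/(1+u)^2)^I\big]$$

has only real zeros. Every complex $\tau\ne0$ has the form $4u/(1+u)^2$, so $\mathbb E_E\tau^I$ also has only real zeros. Thus $I$ is distributed as a sum of independent Bernoulli variables, and the bound follows.

(ii) Insert $1+\zeta s_i^-$ and $1+\zeta's_j^-$ at one level of the network with field. The third fact gives $\langle s_i^-s_j^-\rangle\le\langle s_i^-\rangle\langle s_j^-\rangle$. Terms odd in $s^{(2)}$ vanish by the rotation through $\pi$ about axis 1. Sum over slots and let $\delta\to0$.

(iii) Take a single site, and insert $1+\delta\zeta s^-$ and $1+\delta s^+$ at every point. The trace is a real-rooted polynomial in $\zeta$ with nonnegative coefficients, so it is log-concave for $\zeta>0$. The limiting operator $D(S^{(3)})^2-\zeta S^--S^+$ is similar to the one in (iii) with $\lambda=2\sqrt\zeta$. Letting $\delta\to0$ and $\beta\to\infty$ shows that the ground state energy is convex in $\lambda^2$. So $\mu(\lambda)/\lambda$ is nonincreasing. It is positive and analytic by the Perron–Frobenius theorem, and it tends to 0. Hence it is strictly decreasing. ∎

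**A Markov chain for the strands.** The *environment* consists of the orientations of all wires together with the closed loops. A wire is *live* if it lies on a strand.

Given the environment, define a walk along the arrows of the live wires, stopped at the pins. At a gate with two live legs its continuation is forced. At a gate with four live legs, two pairings are compatible with the arrows. The walk chooses between them in proportion to their weights, afresh at every visit. The next lemma adapts the determinant argument of [6,14].

**Lemma 2.** *Let the wire $a$ leave a pin. Given the environment, the expected number of visits to a wire $b$ by the walk from $a$ equals the probability that $b$ lies on the strand of $a$. In particular this number is at most 1, and the walk and the strand have the same law of endpoint.*

*Proof.* The joint weight of $\xi$ and its orientation is proportional to $w(\xi)$. Given the environment, the pairings at gates with four live legs are therefore independent choices, conditioned on creating no further closed loop.

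Let $\mathbb E_0$ denote the unconditioned choices. Let $\pi$ be the resulting successor matrix on live wires, and put $K=\mathbb E_0\pi$. This is the transition matrix of the walk. Changing one choice adds a fixed rank-one matrix to $\pi$. Every minor of $1-\pi$ is thus affine in each choice, and

$$\mathbb E_0\det(1-\pi)=\det(1-K),\qquad\mathbb E_0\operatorname{adj}(1-\pi)=\operatorname{adj}(1-K).$$

The matrix $1-\pi$ is block diagonal, with determinant 1 on each strand and 0 on each closed loop. So $\det(1-\pi)$ is the indicator that there is no closed loop. Likewise $\operatorname{adj}(1-\pi)_{ab}$ is that indicator times the indicator that $b$ lies on the strand of $a$.

Dividing the two identities shows that the conditional probability is $(1-K)^{-1}_{ab}$. Since $K$ is substochastic and $\det(1-K)>0$, its spectral radius is below 1, and $(1-K)^{-1}=\sum_kK^k$. ∎

**The main estimate.** Fix a finite set $T$ of sites and a level. Let $E^T$ be $E$ together with all points of $T$ at that level. The $2S$ upper ends at one site of $T$ form a *class*, and so do the $2S$ lower ends. A strand for $E^T$ is *bad* if it joins two different classes. Let $b_E(T)$ count the bad strands. A large $D$ creates many strands inside a single class, and these are not counted.

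Put $n=\lceil(\log Z)^2\rceil$. Call $T$ *sparse* if $|T\cap B(y,\rho)|\le n^2\rho^{1/4}$ for all $y$ and all $\rho\ge1$.

**Proposition.** *For every $r>0$ there are $Z_0$ and $\beta_0$, depending only on $S,\kappa,r$, with the following property. Take a $\kappa$-lattice with $Z\ge Z_0$, any $\beta\in[\beta_0,\infty)$, any $D\ge0$ and any cube $\Lambda$. For all sufficiently small $\delta$,*

$$\mathbb E_E\,b_E(T)\le r|T|\tag{5}$$

*for every level, every sparse $T$ and every pin set $E$ with $E^T=E$.*

*Proof.* We may assume that $r$ is small in terms of $S$, and we take $Z$ large throughout. Constants $C$ depend only on $S$, $\kappa$ and two parameters $\ell,N\ge1$ chosen at the end. Constants in $O(\delta)$ may also depend on the lattice, $\Lambda$ and $\beta$, but not on $E$, $T$ or the level.

We use downward induction over the finitely many pin sets. If every point is pinned, a bad strand must use a cross at a site of $T$ in one of the two adjacent layers. Then (4) gives $\mathbb E_Eb_E(T)\le C\delta|T|$. Now fix any other $E$, and assume (5) for all strictly larger pin sets.

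*Step 1. Parity produces open sites.* Fix a level and a direction $\sigma\in\{\uparrow,\downarrow\}$. A site is *open* if one of its wires just above this level is live and has direction $\sigma$.

A *test at $z$* consists of a nonempty set $A\subset B(z,2)$ with $|A|\le4$, together with $n$ distinct vectors $g_l\in\mathcal N$. It *fails* if no translate $A+g_l$ is entirely open.

Let $W$ be a finite set with mutual distances greater than 6, such that $|W\cap B(y,\rho)|\le2\rho^{1/4}$ for all $y$ and $\rho\ge1$. Choose one test at each site of $W$. We claim that

$$\mathbb P_E(\text{all these tests fail})\le e^{-n|W|/500}.\tag{6}$$

The difference set $A-A$ has at most 13 elements, so each test has $\lceil n/13\rceil$ disjoint translates. Call these *groups*. Let $G$ be their total number and $T$ their union. Then $|T|\le4G$. The set $T$ is sparse, because $8n(\rho+3)^{1/4}\le n^2\rho^{1/4}$.

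Suppose that no bad strand ends at $x\in T$. The upper ends at $x$ that are joined to $T$ at this level are then joined to one another in pairs. **Since $2S$ is odd**, some upper end leads to a pin of $E$ elsewhere, so its wire is live for $E$. The $E$-strand through this wire is a concatenation of $E^T$-strands. All of them are glued at $x$, and none has an end in a class of another site. Different such sites $x$ thus give different $E$-strands, whose orientations are independent fair coins given $\xi$.

If $b_E(T)<G/4$, at least $G/2$ groups consist entirely of such sites. Therefore

$$\mathbb P_E(\text{all tests fail})\le(15/16)^{G/2}+\mathbb P_E\big(b_E(T)\ge G/4\big).\tag{7}$$

Let $E'=E^T$ if this is larger than $E$. Otherwise let $E'$ be $E$ with any one point added, which cuts at most one strand. In both cases $b_E(T)\ge G/4$ implies $b_{E'}(T)\ge G/8$.

Each class has $2S$ ends. We can therefore select $j=\lceil G/(32S)\rceil$ bad strands, no two of which meet the same class. Their ends lie in some set $X$ that contains exactly one end from each class. There are at most $(2S)^{8G}$ such sets.

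Every strand with both ends in $X$ is bad, so the induction hypothesis gives $\mathbb E_{E'}I\le4rG$. By (3) and Lemma 1(i),

$$\mathbb P_E\big(b_E(T)\ge G/4\big)\le\Big[2^{8S}(2S)^8(128eSr)^{1/(32S)}\Big]^G\le2^{-G}$$

for small $r$. Since $G\ge n|W|/13$, (7) gives (6).

Put $\epsilon=e^{-n/1000}$, which decays faster than every power of $Z$, and put $\eta=10^{-4}$. Call a site $u$ *poor* at a level if, for one of the two directions, it has fewer than $\eta Z$ open neighbours. In that case the test with $A=\{u\}$ and $n$ random distinct vectors fails with probability at least $(1-2\eta)^n$. So (6) yields

$$\mathbb P_E(u\text{ is poor})\le\epsilon.\tag{8}$$

*Step 2. The open sites conduct.* Keep the level and direction fixed. A *frame* consists of one triple $(a_1,a_2,a_3)$ from (2) and vectors $g_1,\dots,g_n$ taken from $n$ other triples. Choose $\lfloor\kappa Z/(n+1)\rfloor$ frames using disjoint sets of triples. The lattice edges given by the vectors of different frames are then disjoint.

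Fix a frame and put $g_0=0$. Identify each coset of $\Gamma=\mathbb Za_1+\mathbb Za_2+\mathbb Za_3$ with $\mathbb Z^3$, with maximum norm $|\cdot|$. Within a coset,

$$\kappa|z-z'|\le\operatorname{dist}(z,z')\le3|z-z'|.$$

Call $z$ *blocked* if one of the tests

$$A=\{z+g_i,\ z,\ z',\ z'+g_j\},\qquad z'=z\pm a_k,\quad0\le i,j\le n,$$

with vectors $g_1,\dots,g_n$ fails. There are $6(n+1)^2$ such tests. By (6), a set $W$ as in Step 1 is entirely blocked with probability at most $\epsilon^{|W|}$.

A *cluster* is a component of blocked sites in a coset, where sites at maximum-norm distance 1 are joined. Let $\mathcal C_w$ be the cluster of $w$, and put $\rho_w=1+\max_{z\in\mathcal C_w}|z-w|$. If $w$ is unblocked, put $\mathcal C_w=\emptyset$ and $\rho_w=0$.

We bound $\rho_w$ by a binary tree argument, as in [15]. Let $L_k=16^k\lceil4/\kappa\rceil$. Suppose a blocked path goes from distance at most $L_k$ to distance at least $2L_k$ from $w$, with $k\ge1$. It has vertices at distances $20L_{k-1}$ and $28L_{k-1}$. Choose points of $w+L_{k-1}\mathbb Z^3$ within $L_{k-1}$ of these two vertices. There are at most $65^6$ possible pairs.

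The same crossing event holds at scale $k-1$ around both chosen points. The cubes of radius $2L_{k-1}$ around them lie in the cube of radius $2L_k$ around $w$, and they are at least $2L_{k-1}$ apart. Iterate, and finally choose a blocked site within $L_0$ of each of the $2^k$ leaves. This shows that one of at most $C^{2^k}$ deterministic sets $W$ of size $2^k$ is entirely blocked.

The sites of $W$ are at graph distance at least 8. A subset of $W$ with diameter less than $2L_i$ has at most $2^i$ sites. A ball $B(y,\rho)$ meets the coset in a set of diameter at most $2\rho/\kappa$, so it contains at most $2\rho^{1/4}$ sites of $W$. Step 1 therefore applies, and the crossing has probability at most $(C\epsilon)^{2^k}$. Summing over scales gives

$$\mathbb E_E\rho_w^6\le C\epsilon,\qquad\mathbb E_E|\mathcal C_w|^2\le C\epsilon.\tag{9}$$

Call $z$ *outer* if it is unblocked and no cluster separates it from infinity for nearest-neighbour paths in its coset. A separating cluster meets both half-lines from $z$ in the directions $\pm a_1$. Hence

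$$\mathbb P_E(z\text{ is not outer})\le\sum_{i\ge0}\mathbb P_E(\rho_{z+ia_1}>i)\le C\epsilon.\tag{10}$$

Let $F$ be a finitely supported function from the open sites to $[0,1]$. Let $\mathcal D_{\rm fr}(F)$ be the sum of its squared differences over the edges of the frame with both ends open. For finitely supported $\alpha\ge0$, put

$$V_\alpha(w)=\sum_{z\in w+\Gamma}\frac{\alpha(z)}{(1+|w-z|)^2},\qquad\Xi_\alpha=\sum_wV_\alpha(w)^2(1+|\mathcal C_w|)^2.$$

We claim that, whenever all clusters are finite,

$$\sum_{v\text{ open}}\alpha(v)F(v)\le\sum_{v\text{ not outer}}\alpha(v)+Cn\,\mathcal D_{\rm fr}(F)^{1/2}\,\Xi_\alpha^{1/2}.\tag{11}$$

For unblocked $z$, let $\Phi(z)$ be the maximum of $F$ over the open sites among $z+g_0,\dots,z+g_n$. There is at least one such site. Let $z$ and $z'=z\pm a_k$ be unblocked, with maximizers $z+g_i$ and $z'+g_j$. For some $l$, the path

$$z+g_i,\quad z+g_i+g_l,\quad z+g_l,\quad z'+g_l,\quad z'+g_j+g_l,\quad z'+g_j$$

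is open. Each lattice edge is used by at most $Cn^2$ pairs $z,z'$. Summing over unblocked nearest-neighbour edges of all cosets, we get $\sum|\nabla\Phi|^2\le Cn^2\mathcal D_{\rm fr}(F)$.

The exterior boundary of a finite cluster consists of the sites at maximum-norm distance 1 from it that can be joined to infinity while avoiding it. This set is nearest-neighbour connected [16, Lemma 2.23], and its sites are unblocked.

For blocked $w$, let $\Delta(w)$ be the sum of $|\nabla\Phi|$ over the edges in the exterior boundary of $\mathcal C_w$. For unblocked $w$, let it be the sum over the unblocked edges at $w$. The boundary of $\mathcal C_w$ has at most $C|\mathcal C_w|$ edges, and each edge lies in at most 26 boundaries. By Cauchy–Schwarz,

$$\sum_w\frac{\Delta(w)^2}{(1+|\mathcal C_w|)^2}\le Cn^2\mathcal D_{\rm fr}(F).\tag{12}$$

Let $\gamma$ be an infinite self-avoiding nearest-neighbour path in the coset from an outer site $z$. Whenever it is about to enter a cluster, follow the exterior boundary to the site just after its last visit to that cluster. Since $\Phi$ vanishes far away, this gives $\Phi(z)\le\sum_{w\in\gamma}\Delta(w)$.

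Take for $\gamma$ the path of a three-colour Pólya urn [17]. After $k$ steps its position is uniform on a simplex of $\binom{k+2}2$ sites. Averaging gives

$$\Phi(z)\le C\sum_{w\in z+\Gamma}(1+|w-z|)^{-2}\Delta(w).$$

Also $F(z)\le\Phi(z)$ if $z$ is open. Multiply by $\alpha(z)$, sum, and use (12). This proves (11).

*Step 3. The walk before its first free hop.* Now let $T$ be a nonempty sparse set that is pinned in $E$ at level $t_0$. By Lemma 2, we may compute $\mathbb E_Eb_E(T)$ from the walks leaving these pins. There are at most $4S$ walks per site.

An exchange gate is *free* if its four legs are live and have the same direction in time. There the walk changes site with probability $p$, and we call this a *free hop*. At every other exchange gate it follows $\xi$.

A *route* from $x\in T$ is a sequence of sites $x=x_0,\dots,x_j$, joined by distinct exchange gates that carry crosses of $\xi$. Their layers $t_1,\dots,t_j$ must satisfy $\sum_k|t_k-t_{k-1}|\le\ell+1$.

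For any $\lambda>0$, the number of such sequences of layers is at most $e^{\lambda(\ell+1)}(1+2/(\lambda\delta))^j$. Take $\lambda=96S^2$ and put $A_\ell=e^{\lambda(\ell+1)}$. By (4), for small $\delta$ the expected number of routes along a given sequence of sites is at most

$$A_\ell\big[12S^2(\delta+2/\lambda)/Z\big]^j\le A_\ell(2Z)^{-j}.$$

Let $U_x$ be the set of endpoints of routes from $x$. Call $x$ *regular* if $|U_x|\le N$ and no route with $j\ge1$ ends in $T$. There are $Z^j$ sequences of sites, and for $j\ge1$ at most $n^2Z^{j-1}$ of them end in $T$. Thus

$$\mathbb P_E(x\text{ is not regular})\le2A_\ell/N+A_\ell n^2/Z.\tag{13}$$

For regular $x$, the connected set $U_x$ lies in $B(x,N-1)$.

A *passage* is a traversal of one layer, upwards or downwards. Successive passages use equal or adjacent layers, whatever the on-site gates do. Consider the first $\lceil\ell/\delta\rceil$ passages of a walk from a regular site $x$. They lie in the set $\mathcal I$ of layers within $\ell+1$ of $t_0$. Until its first free hop the walk stays in $U_x$, because erasing the loops of its sequence of sites gives a route.

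Put $\beta_0=2\ell+4$, so that these passages cannot wind around the time circle. There are three cases.

*(a) The walk ends during this period without a free hop.* It cannot end at another site of $T$, since $x$ is regular. Suppose it ended in the other class at $x$. It cannot cross level $t_0$ while at $x$. Some excursion would therefore leave $x$ on one side of that level and return on the other. Erasing the loops among its intermediate sites would give a route from $x$ to $x$ with $j\ge2$. So the walk is not bad.

*(b) It completes all these passages without a free hop.* Call a layer *quiet* if it has no cross of $\xi$. By (4), a given layer is not quiet with probability $O(\delta)$.

In a quiet layer, a passage from a site of $\Lambda$ that is not poor meets at least $\eta Z$ free gates. It avoids a free hop with probability at most $e^{-\eta\delta}$. Only the first passage can start outside $\Lambda$. By Lemma 2 and (8), the expected number of passages of all other kinds is at most $\delta^{-1}\big(CZ^{N+1}\epsilon+O(\delta)\big)$. Apply Markov's inequality to the event that there are at least $\ell/(2\delta)$ of them. Case (b) then has probability at most

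$$e^{-\eta\ell/2}+CZ^{N+1}\epsilon+O(\delta).\tag{14}$$

*(c) It makes a free hop during these passages.* This case is treated in the next step.

*Step 4. The walk after its first free hop.* Let $f(e)$ be the probability, given the environment, that the walk from wire $e$ ends in $T$ at level $t_0$.

At each gate, the values of $f$ on incoming live wires are doubly stochastic averages of those on outgoing live wires. So $\sum_{\rm out}f^2-\sum_{\rm in}f^2\ge0$. At a free gate this difference equals $2p(1-p)(f_1-f_2)^2$, where $f_1,f_2$ are the outgoing values. The sum over all gates telescopes, and only wires ending in $T$ at level $t_0$ contribute positively. Discarding all other gates, including every gate that contains $D$, we obtain

$$p\sum_{\text{free gates}}(f_1-f_2)^2\le4S|T|.\tag{15}$$

Call a layer $t\in\mathcal I$ *usable* if it is quiet and differs from $t_0$ and $t_0-\delta$. Along a live slot in such a layer, $f$ varies by at most $2SZp=2S\delta$. On slots outside $\Lambda$ it is at most $2S\delta$.

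Let $v\in\Lambda$ be open for the level $t$ and direction $\sigma$. Define $F_{t,\sigma}(v)$ as the maximum of $f$ over the wires that make $v$ open. Put $F_{t,\sigma}=0$ on open sites outside $\Lambda$. For neighbouring open sites, not both outside $\Lambda$, the corresponding slots meet at a free gate. The frames have disjoint edges, so (15) gives, for small $\delta$,

$$\frac\delta Z\sum_{t\text{ usable}}\sum_\sigma\sum_{\rm frames}\mathcal D_{\rm fr}(F_{t,\sigma})\le4S|T|+O(\delta)\le5S|T|.\tag{16}$$

For regular $x$ put $\alpha_x(v)=|U_x\cap(v+\mathcal N)|/Z$, and let $\alpha=\sum_{x\text{ regular}}\alpha_x$. By Lemma 2, a walk makes a specified free hop with probability at most $p$. The expected number of unusable layers in $\mathcal I$ stays bounded as $\delta\to0$, so these layers contribute $O(\delta)$ per walk. The expected number of bad walks in case (c) is therefore at most $C\,\mathbb E_EY+O(\delta)|T|$, where

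$$Y=\delta\sum_{t\text{ usable}}\sum_\sigma\sum_{v\text{ open}}\alpha(v)F_{t,\sigma}(v).$$

We bound $Y$ with (11). The standard convolution estimate on $\mathbb Z^3$ gives

$$\sum_wV_\alpha(w)^2\le C\sum_{x,y}\ \sum_{z-z'\in\Gamma}\frac{\alpha_x(z)\alpha_y(z')}{1+|z-z'|}.$$

Each $\alpha_x$ is bounded by $N/Z$, has mass at most $N$, and is supported in $B(x,N)$. Splitting at $|z-z'|=Z^{1/3}$ bounds the inner sum by $CZ^{-1/3}$. The supports also bound it by $C/(1+\operatorname{dist}(x,y))$. Take the geometric mean of these two bounds. A dyadic decomposition and sparseness give $\sum_{y\in T}(1+\operatorname{dist}(x,y))^{-1/2}\le Cn^2$. Hence, in every configuration,

$$\sum_wV_\alpha(w)^2\le Cn^2Z^{-1/6}|T|.$$

The function $\alpha$ is correlated with the clusters. For the terms involving clusters we therefore use its deterministic majorant $\bar\alpha=\sum_{x\in T}1_{B(x,N)}$. This has mass at most $Z^{N+1}|T|$, and the same calculation gives $\sum_wV_{\bar\alpha}^2\le Cn^2Z^{2N+2}|T|$. By (9) and (10), for each level, direction and frame,

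$$\mathbb E_E\Xi_\alpha\le Cn^2\big(Z^{-1/6}+\epsilon Z^{2N+2}\big)|T|,\qquad\mathbb E_E\sum_{v\text{ not outer}}\alpha(v)\le C\epsilon Z^{N+1}|T|.$$

Average (11) over the frames, of which there are at least $Z/(Cn)$. Using Cauchy–Schwarz, (16) and $\delta|\mathcal I|\le C$, we get

$$\mathbb E_EY\le C\Big[n^{5/2}\big(Z^{-1/6}+\epsilon Z^{2N+2}\big)^{1/2}+\epsilon Z^{N+1}\Big]|T|.\tag{17}$$

*Step 5. Closing the induction.* Equations (13), (14) and (17) give

$$\frac{\mathbb E_Eb_E(T)}{|T|}\le4S\Big(e^{-\eta\ell/2}+\frac{2A_\ell}N\Big)+o_Z(1)+O(\delta).$$

Here $o_Z(1)$ depends only on $S,\kappa,\ell,N,Z$ and tends to zero as $Z\to\infty$. Choose $\ell$, then $N$, then $Z_0$, and finally $\delta$, so that the right side is at most $r$. None of these choices depends on $E$ or $T$. This completes the induction. ∎

## 3 Results and Comparisons

We first define the CA value for a general half-integer spin. For $0\le m\le S$, let $v(m)$ be the least value of $\operatorname{tr}\rho\,(S^{(3)})^2$ over one-site density matrices with $\operatorname{tr}\rho\,S^{(1)}=m$. Put

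$$U_D(m)=Dv(m)-m^2,\qquad m_\infty=\frac{2S+1}4.$$

The function $v$ is convex and continuous. It is at least $1/4$, with equality exactly for $m\le m_\infty$, because $m_\infty$ is the largest moment available in the doublet $S^{(3)}=\pm\frac12$.

**Lemma 3.** *The function $U_D$ has a unique minimizer $M_{\rm CA}(D)\ge m_\infty$, and $M_{\rm CA}(D)\to m_\infty$ as $D\to\infty$. For each $\varepsilon>0$ there is $c>0$, independent of $D$, such that*

$$|m-M_{\rm CA}(D)|\ge\varepsilon/2\quad\Longrightarrow\quad U_D(m)\ge\min U_D+c.\tag{18}$$

*Proof.* Since $U_D$ decreases on $[0,m_\infty]$, any minimizer $m$ is at least $m_\infty$. If a density matrix $\rho'$ has moment $m'$, then

$$D\operatorname{tr}\rho'(S^{(3)})^2-2mm'+m^2\ge U_D(|m'|)\ge U_D(m).$$

Equality holds for the matrix attaining $v(m)$. That matrix is thus the ground state of $D(S^{(3)})^2-2mS^{(1)}$, and $m=\mu(2m)$. By Lemma 1(iii), this equation has only one positive solution.

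Suppose $U_{D_k}(m_k)-\min U_{D_k}\to0$. If $D_k\to D<\infty$, continuity and uniqueness give $m_k\to M_{\rm CA}(D)$. If $D_k\to\infty$, comparison with $m_\infty$ gives $v(m_k)\to1/4$ and $\liminf m_k\ge m_\infty$, so $m_k\to m_\infty$. Both statements also apply to the sequence $M_{\rm CA}(D_k)$. Passing to subsequences proves (18). ∎

For $S=3/2$, the minimizing state mixes only the eigenvalues $3/2$ and $-1/2$ of $S^{(1)}$. It is the CA vacuum of [1], with the angle that minimizes the leading energy $U_0$ of that paper:

$$M_{\rm CA}=\tfrac12+\cos2\theta,\qquad(1+2\cos2\theta)\sin2\theta=D\sin\big(\tfrac\pi3-2\theta\big),\qquad0\le\theta<\tfrac\pi6.$$

**Theorem.** *Let $2S$ be odd, $0<\kappa\le1$ and $\varepsilon>0$. There are $Z_0$ and $\beta_0$, depending only on $S,\kappa,\varepsilon$, such that the following hold on every $\kappa$-lattice with $Z\ge Z_0$, for every $D\ge0$.*

(a) *If $\beta_0\le\beta JZ\le\infty$, then $M(\beta,D)\ge\frac12-\varepsilon$.*

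(b) *In the ground state,*
$$\big|M(\infty,D)-M_{\rm CA}(D/JZ)\big|\le\varepsilon.$$
*In particular, $M(\infty,D)\ge(2S+1)/4-\varepsilon$.*

*Proof.* Apply the Proposition with a small $r$, and put $r'=2^{4S+1}r$. By (3), for every pin set $E$ and every $T$ with $|T|\le2$,

$$\mathbb P_E(b_E(T)\ge1)\le r'.\tag{19}$$

We insert spin operators just above a level. The operator $2s_i^{(1)}$ reverses an arrow. It leaves two orientations of a strand and none of a closed loop. So $\langle S_x^{(1)}\rangle_E$ is half the expected number of live wires at $x$. By the parity argument of Step 1, there is at least one such wire when $b_E(\{x\})=0$. Thus $\langle S_x^{(1)}\rangle_E\ge(1-r')/2$.

Next insert $s_i^{(a)}s_j^{(a)}$, with $a=2$ or $3$, at slots on sites $x\ne y$. The sum over orientations vanishes unless both wires lie on the same loop or strand. In that case the normalized contribution has modulus at most $1/4$, and $b_E(\{x,y\})\ge1$. Hence $|\langle S_x^{(a)}S_y^{(a)}\rangle_E|\le S^2r'$.

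Since $1+\delta hs^{(1)}=(1-\delta h/2)+\delta h\Pi$, expectations in a field $h\ge0$ are convex combinations of pinned expectations. Let $\delta\to0$ and use Lemma 1(ii). In the Gibbs state of $H_\Lambda^+$, with $m_x=\langle S_x^{(1)}\rangle$, we obtain

$$m_x\ge\frac{1-r'}2,\qquad\langle\mathbf S_x\cdot\mathbf S_y\rangle\le m_xm_y+3S^2r'\quad(x\ne y).\tag{20}$$

These bounds persist as $\beta\to\infty$ at fixed $\Lambda$.

The boundary terms do not affect $\mathcal F$. Concavity in $h$ therefore gives

$$M(\beta,D)\ge\limsup_\Lambda\frac1{|\Lambda|}\sum_{x\in\Lambda}m_x\Big|_{h=0}.\tag{21}$$

This proves (a) once $r'\le2\varepsilon$.

For (b), product states give $\mathcal F(\infty,0)\le\min U_D$. From (20) and $2m_xm_y\le m_x^2+m_y^2$ we get, for every $h\ge0$,

$$\mathcal F(\infty,h)\ge\limsup_\Lambda\frac1{|\Lambda|}\sum_{x\in\Lambda}\big[U_D(m_x)-hm_x\big]-3S^2r'.\tag{22}$$

At $h=0$, (18) shows that the fraction of sites with $|m_x-M_{\rm CA}|\ge\varepsilon/2$ is asymptotically at most $3S^2r'/c$. Then (21) gives

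$$M(\infty,D)\ge M_{\rm CA}-\varepsilon/2-3S^3r'/c.$$

For the upper bound take $h=c/S$. By (18), every $m\in[0,S]$ satisfies

$$U_D(m)-hm\ge\min U_D-h(M_{\rm CA}+\varepsilon/2).$$

Concavity and (22) now give

$$M(\infty,D)\le\frac{\mathcal F(\infty,0)-\mathcal F(\infty,h)}h\le M_{\rm CA}+\varepsilon/2+3S^3r'/c.$$

Since $c$ does not depend on $D$, one choice of $r$ proves (b) for all $D$. ∎

We now compare the Theorem with earlier treatments. The calculation of [1] concerns spin 3/2 at zero temperature and keeps only the quadratic terms of a Bose expansion. The Theorem concerns the exact Hamiltonian and every half-integer spin. On the lattices it covers, part (a) excludes a transition to a nonmagnetic phase at any $D$. It also bounds the Curie temperature below by $JZ/\beta_0$. Part (b) shows that the leading CA curve is the limit of the true magnetization, uniformly on the whole half-line $D\ge0$, with the thermodynamic limit taken first. The large-$D$ value 1 found in [1] is the case $S=3/2$ of $(2S+1)/4$.

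The theorem of [6] covers nearest-neighbour lattices in every dimension $d\ge3$, but only for $D=0$. Its induction makes a given slot unlikely to lie on a closed loop. This is false here at large $D$, where the moment is near $(2S+1)/4$ rather than $S$. Our induction controls only the strands between different classes, and parity then supplies a long strand at most sites. The price is the assumption of large $Z$.

## 4 Conclusions

For each half-integer spin, the easy-plane ferromagnet is spontaneously magnetized at every single-ion anisotropy once the coordination number exceeds a threshold independent of the anisotropy. This holds in the ground state and at low temperature, both on high-dimensional nearest-neighbour lattices and on $\mathbb Z^3$ with a large finite exchange range. The ground state moment approaches the CA value uniformly in $D$. The restriction to half-integer spin is necessary, because integer spins disorder at large $D$ [2].

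The threshold $Z_0$ obtained here is very large and depends on $S$. The prediction of [1] for the simple cubic nearest-neighbour lattice, where $Z=6$, is not proved by this argument.
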